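\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NEXP}{\textsf{NEXP}}
\newcommand{\Qp}{\mathbb{Q}_+}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\enc}[1]{\langle #1\rangle}

\title{A Short Proof of the Classification of Affine Continuous VASS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Affine continuous VASS are finite automata with non-negative rational counters. A transition multiplies the counters by an integer matrix and then adds a fraction of an integer vector. Balasubramanian (LICS 2024) classified reachability, coverability and state-reachability in this model according to the class of matrices allowed, leaving one family of classes open for coverability.

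We give a short proof of the whole classification, including its complexity bounds. One two-state gadget yields all the undecidability results, the \NEXP\ lower bound, and the \NP\ upper bound for self-loop matrices. The only result on continuous counters that we assume is that reachability without matrices is in \NP. The proof also settles decidability for the open family: coverability is decidable exactly when every matrix of the class is entrywise at least some permutation matrix.
\end{abstract}

\section{Introduction}

Vector addition systems with states (VASS) are finite automata with counters over $\mathbb N$, and are a standard model of concurrent programs. Their reachability problem is Ackermann-complete~\cite{CO,Ler,LS}, so verification tools often work with a relaxation. In the \emph{continuous} relaxation, counters hold non-negative rationals and a transition may be fired by any fraction $\alpha\in(0,1]$. Reachability then becomes \NP-complete~\cite{BH}.

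Programs also reset, transfer, copy and double their counters. To capture this, Balasubramanian~\cite{Bal} introduced \emph{affine continuous VASS}, whose updates have the form $x\leftarrow Ax+\alpha b$. The main result of that paper determines, for almost every class of matrices $A$, which of reachability, coverability and state-reachability are decidable, and at what cost. The cases are proved by separate constructions, some of them long. This suggests the following question.
\begin{quote}
Is there a single mechanism behind the classification?
\end{quote}

\subsubsection*{Our contribution.}
We show that there is, and use it to reprove every entry of the classification~\cite[Table~1]{Bal}.

\paragraph{Reachability.} It is decidable exactly for classes of permutation matrices, as in~\cite{Bal}.

\paragraph{State-reachability.} It is decidable exactly for classes of non-negative matrices, as in~\cite{Bal}.

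\paragraph{Coverability.} It is shown in~\cite{Bal} to be undecidable in the presence of a negative entry, a zero row or a zero column, and decidable for permutation matrices and for non-negative matrices with no zero on the diagonal. The other classes were left open. Our proof does not need these distinctions. For non-negative classes, the boundary is Hall's condition for a perfect matching.

\paragraph{Computational complexity.} We recover all the \NP-, \PSPACE- and \NEXP-completeness results of~\cite{Bal}. The same arguments determine the complexity of state-reachability for every non-negative class.

\subsubsection*{Related work.}
To our knowledge, the only earlier proof is that of~\cite{Bal}. We keep three of its ideas: tracking the set of positive counters, storing bits in zero and non-zero counters, and exposing a faulty zero-test through a sum that ought to be conserved. Classes of matrices come from Blondin and Raskin~\cite{BR}, as do the use of auxiliary counters to apply a matrix, the use of a negative entry as a zero-test, and the storage of a permutation in the control state.

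Our gadget is the classical weak multiplication of Petri net theory (see~\cite{Hack}), with a matrix in each phase. Encoding stacks by points of a Cantor set is due to Siegelmann and Sontag~\cite{SS}. Auditing a run of known length with one extra counter is an idea from the \NEXP\ lower bound of~\cite{BMTZ}. Discrete nets with matrices $A\ge I$ were studied by Bonnet, Finkel and Praveen~\cite{BFP}, using Rackoff's technique. Recent work on continuous VASS treats fixed dimension without matrices~\cite{ABO}.

\subsubsection*{Our techniques.}
The gadget moves the counters to a second bank and back, transforming them on the way. It computes a linear map exactly if nothing is left behind. Each application deals with the leftovers differently.

\paragraph{Ignoring leftovers.} If $A\ge I$, leaving something behind never helps to cover a target. So coverability reduces directly to that of continuous VASS. This replaces the longest part of~\cite{Bal} (Section~4.2 and Appendix~D), which needs a pumping lemma, characterizations of covering runs and of admissible runs, an encoding in linear arithmetic, and parts of the proofs in~\cite{BH}.

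\paragraph{Punishing leftovers.} Without leftovers, the gadget pushes and pops stacks while conserving the sum of the counters. Any class with a non-permutation matrix can make a leftover block the run, decrease this sum, or increase it. So one simulation gives all three undecidability results. We need neither the undecidability of continuous VASS with zero-tests~\cite{BH} nor the rescaling to $1$-bounded runs of~\cite{Bal}.

\paragraph{Counting leftovers.} If the length of the run is known, one counter can certify that the same simulation had no leftovers. This proves the \NEXP\ lower bound, for which~\cite{Bal} relies on~\cite{BMTZ}.

\subsubsection*{Organization of the paper.}
Section~\ref{sec:prelim} states the results and defines the gadget. Sections~\ref{sec:undec}, \ref{sec:upper} and~\ref{sec:lower} contain the undecidability proofs, the upper bounds and the lower bounds. Section~\ref{sec:concl} describes what remains open.

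\section{Preliminaries}\label{sec:prelim}

We write $\Qp$ for the non-negative rationals, $[k]$ for $\{1,\dots,k\}$, and $e_j$ for the $j$th unit vector. For a non-negative vector $u$, $|u|$ is the sum of its entries and $\supp u$ is the set of indices of its positive entries. Vectors and matrices are compared entrywise. Numbers are written in binary.

\subsubsection*{Affine continuous VASS.}
An \emph{affine continuous VASS} of dimension $d$ has a finite set $Q$ of states and finitely many transitions $(p,A,b,q)$, with $p,q\in Q$, $A\in\mathbb Z^{d\times d}$ and $b\in\mathbb Z^d$. A configuration is a pair $p(u)$ with $p\in Q$ and $u\in\Qp^d$. For any rational $\alpha\in(0,1]$, the transition leads from $p(u)$ to $q(Au+\alpha b)$, provided that $Au+\alpha b\ge0$. If all matrices are the identity $I$, we have a \emph{continuous VASS}. A transition whose matrix we do not mention has matrix $I$.

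Given a machine and configurations $p(u)$ and $q(v)$, \emph{reachability} asks for a run from $p(u)$ to $q(v)$. \emph{Coverability} asks for a run to some $q(v')$ with $v'\ge v$. \emph{State-reachability} is coverability with $v=0$.

\subsubsection*{Classes of matrices.}
A \emph{class} $\cC$ is a set of square integer matrices that contains all identity matrices and is closed under three operations: products, extension $A\mapsto\left(\begin{smallmatrix}A&0\\0&I\end{smallmatrix}\right)$, and renaming $A\mapsto PAP^{-1}$ by permutation matrices $P$. Thus a $k\times k$ matrix of $\cC$ may be applied to any $k$ distinct counters, leaving the others unchanged. The three problems \emph{for $\cC$} are their restrictions to machines with matrices in $\cC$. A class is \emph{non-negative} if all its matrices are.

For a non-negative $k\times k$ matrix $A$ and $S\subseteq[k]$, put
\[
A[S]=\{i : A(i,j)>0\text{ for some }j\in S\}.
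\]
This is monotone in $S$, and $\supp(Au)=A[\supp u]$ for $u\ge0$. We call a non-negative integer matrix $A$
\begin{itemize}
\item a \emph{self-loop} matrix if its diagonal has no zero, that is, if $A\ge I$;
\item \emph{shrinking} if $|A[S]|<|S|$ for some $S$;
\item \emph{expanding} if for every $S$, either $A[S]=S$ or $|A[S]|>|S|$.
\end{itemize}
Hall's marriage theorem~\cite{Hall} says that $A$ is not shrinking if and only if $A\ge P$ for some permutation matrix $P$.

A matrix with a zero row is shrinking (take $S=[k]$), and so is a matrix whose $j$th column is zero (take $S=\{j\}$). Self-loop matrices are expanding, since $A[S]\supseteq S$. Shrinking matrices are not expanding, and neither are permutation matrices other than $I$.

If $U,V\subseteq[k]$ have the same size, a \emph{swap} of $U$ and $V$ is the permutation matrix $P$ of an involution that exchanges $U\setminus V$ with $V\setminus U$ and fixes all other indices. Then $P[U]=V$, $P[V]=U$ and $P^{-1}=P$. In particular, $A\in\cC$ implies $PAP\in\cC$.

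\subsection{Results, Part I: Decidability}

\begin{theorem}\label{thm:dec}
Let $\cC$ be a class.
\begin{enumerate}
\item[(a)] Reachability for $\cC$ is in \NEXP\ if $\cC$ consists of permutation matrices, and is undecidable otherwise.
\item[(b)] State-reachability for $\cC$ is in \PSPACE\ if $\cC$ is non-negative, and is undecidable otherwise.
\item[(c)] Coverability for $\cC$ is in \NEXP\ if $\cC$ is non-negative and has no shrinking matrix, and is undecidable otherwise.
\end{enumerate}
\end{theorem}

Part (c) is stronger than the corresponding result of~\cite{Bal} in both directions. For example, it gives decidability for the class generated by $\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$ and undecidability for the class generated by $\left(\begin{smallmatrix}0&1&1\\1&0&0\\1&0&0\end{smallmatrix}\right)$. Both lie in the family left open there.

\subsection{Results, Part II: Complexity}

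\begin{theorem}\label{thm:cplx}
Let $\cC$ be a non-negative class.
\begin{enumerate}
\item[(a)] Reachability for $\cC$ is in \NP\ if all its matrices are identities. Coverability is in \NP\ if all are self-loop matrices. State-reachability is in \NP\ if all are expanding.
\item[(b)] All three problems for $\cC$ are \NP-hard. If some matrix of $\cC$ is not expanding, then state-reachability is \PSPACE-hard, and coverability and reachability are \NEXP-hard.
\end{enumerate}
\end{theorem}

Table~\ref{tab} combines the two theorems. It contains every entry of~\cite[Table~1]{Bal}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Matrices of the class & Reach & Cover & State-reach\\\hline
some negative entry & undec. & undec. & undec.\\
some shrinking (e.g.\ a zero row or column) & undec. & undec. & \PSPACE-c\\
all identities & \NP-c & \NP-c & \NP-c\\
all permutations & \NEXP-c & \NEXP-c & \PSPACE-c\\
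all self-loop & undec. & \NP-c & \NP-c\\
all expanding & undec. & \NP-hard, in \NEXP & \NP-c\\
any other class & undec. & \NEXP-c & \PSPACE-c\\\hline
\end{tabular}
\caption{The classification. A class belongs to the first row that describes it.}\label{tab}
\end{table}

\paragraph{Reductions between the problems.}
State-reachability is a case of coverability. Coverability reduces to reachability for the same class: add a transition from the target state to a new state, and give the new state one decrementing loop per counter.

Besides Hall's theorem and textbook facts about Turing machines, we assume only the following result. It is the identity case of the classification, and is assumed in~\cite{Bal} too.

\begin{theorem}[{Blondin and Haase~\cite[Corollary~4.10]{BH}}]\label{thm:BH}
Reachability for continuous VASS, with the dimension part of the input, is in \NP. Hence so is coverability.
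\end{theorem}

\subsection{The gadget}

Let $x$ and $y$ be two tuples of $d$ counters. Let $B$ and $D$ be non-negative rational $d\times d$ matrices with a common denominator $m$. The gadget $G(B,D)$ is a continuous VASS with two states, and a transition from the first to the second that changes no counter. For each $j\in[d]$,
\begin{itemize}
\item the first state has a loop that adds $m(-Be_j,\ e_j)$ to $(x,y)$;
\item the second state has a loop that adds $m(De_j,\ -e_j)$ to $(x,y)$.
\end{itemize}
The fractions with which a loop is fired can add up to any non-negative rational. Within each of the two phases, every counter changes monotonically, so non-negativity needs to be checked only at the end of the phase. The executions of the gadget therefore have exactly the effects
\begin{equation}\label{eq:gadget}
(x,\ y)\ \longrightarrow\ (x-Bc,\ y+c)\ \longrightarrow\ (x-Bc+Dc',\ y+c-c'),
\end{equation}
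where $c,c'\in\Qp^d$ satisfy $Bc\le x$ and $c'\le y+c$.

An execution is \emph{complete} if the tuple $x$ is zero after the first phase and the tuple $y$ is zero after the second. So a complete execution from $(x,0)$ chooses some $c\ge0$ with $Bc=x$, and ends in $(Dc,0)$.

\section{Undecidability results}\label{sec:undec}

All three results of this section use the same reduction, with different choices of one matrix.

\subsection{The common simulation}

A \emph{two-stack machine} $\cK$ is a nondeterministic finite automaton with two stacks over the alphabet $\{0,2\}$. Each transition carries an operation $\mathrm{push}_i(a)$, $\mathrm{pop}_i(a)$ or $\mathrm{skip}$. The operation $\mathrm{pop}_i(a)$ is enabled only if $a$ is on top of stack $i$. The machine starts in a state $q_0$ with empty stacks, and \emph{accepts} if it can reach a state $f$. We may assume that $f$ has loops for $\mathrm{skip}$ and for all pops.

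Two stacks simulate a Turing tape with constant overhead per step~\cite{HU}. So acceptance is undecidable, and acceptance within $2^n$ steps, for $n$ given in unary, is \NEXP-hard.

For a stack content $w$, written top first, define
\[
\val(\varepsilon)=\tfrac12,\qquad \val(aw)=\frac{a+\val(w)}3,\qquad \enc w=(\val(w),\ 1-\val(w)).
\]
Then $0<\val(w)<1$, and $\val(w)\in[\frac a3,\frac{a+1}3]$ if and only if $w$ begins with $a$. For $a\in\{0,2\}$, the matrix
\[
E_a=\frac13\begin{pmatrix}a+1&a\\2-a&3-a\end{pmatrix}
\]
is non-negative, has column sums $1$, and maps $(s,1-s)$ to $(\frac{a+s}3,1-\frac{a+s}3)$. For $c\in\Qp^2$ it follows that
\begin{equation}\label{eq:pop}
E_ac=\enc w\quad\Longleftrightarrow\quad w=aw'\text{ and }c=\enc{w'}\text{ for some }w'.
\end{equation}
Indeed, the left side forces $|c|=1$. So $c=(s,1-s)$ with $s\in[0,1]$, and $\val(w)=\frac{a+s}3$. Hence $w=aw'$ and $s=\val(w')$. The converse is immediate.

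We encode two stacks by the concatenation $\enc{w_1,w_2}\in\Qp^4$ of $\enc{w_1}$ and $\enc{w_2}$. Let $E_{i,a}$ be the $4\times4$ matrix that applies $E_a$ to the $i$th half of a vector and fixes the other half. We turn $\cK$ into a continuous VASS $\cV$ with eight \emph{working counters} $x_1,\dots,x_4,y_1,\dots,y_4$. Each transition is replaced by its own copy of a gadget, with $m=3$, entered and left by transitions that change no counter:
\[
\mathrm{push}_i(a)\mapsto G(I,E_{i,a}),\qquad \mathrm{pop}_i(a)\mapsto G(E_{i,a},I),\qquad \mathrm{skip}\mapsto G(I,I).
\]
The initial configuration is $q_0(u_0)$, where $u_0=(\enc{\varepsilon,\varepsilon},0)$.

\begin{lemma}\label{lem:sim}
Every transition of $\cV$ preserves the sum of the working counters, which is initially $2$. A gadget has a complete execution from $(\enc{w_1,w_2},0)$ if and only if its operation is enabled on $(w_1,w_2)$. Such an execution ends in $(\enc{w_1',w_2'},0)$, where $(w_1',w_2')$ is the result of the operation.
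\end{lemma}

\begin{proof}
All the matrices have column sums $1$, which gives the first claim. The others follow from the description of complete executions, using the right-to-left direction of~\eqref{eq:pop} for a push and both directions for a pop.
\end{proof}

We now try to enforce completeness with a $k\times k$ matrix $A\in\cC$ and an index $j\in[k]$. Add $k-1$ \emph{auxiliary counters}, indexed by $[k]\setminus\{j\}$. They are initially zero, and we still write $u_0$ for the initial vector. A \emph{check} of a working counter $\xi$ is a transition with $b=0$ that applies $A$ to the tuple having $\xi$ in position $j$ and the auxiliary counters in the other positions.

Let $\cV_{A,j}$ be $\cV$ with checks of $x_1,\dots,x_4$ inserted after the first phase of every gadget, and checks of $y_1,\dots,y_4$ after the second. All its matrices are in $\cC$. A check of $\xi$ is \emph{honest} if $\xi=0$ when it is fired.

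\begin{lemma}\label{lem:honest}
If $\cK$ accepts, then $q_0(u_0)$ reaches $f(u_0)$ in $\cV_{A,j}$. Conversely, if some run from $q_0(u_0)$ to the state $f$ has only honest checks, then $\cK$ accepts.
\end{lemma}

\begin{proof}
As long as all checks are honest, $A$ is applied only to the zero vector. So these checks change nothing, and the auxiliary counters stay zero. The runs to $f$ with only honest checks thus correspond to the runs of $\cV$ to $f$ in which every gadget execution is complete. By Lemma~\ref{lem:sim}, these correspond to the accepting runs of $\cK$. An accepting run can finish by emptying both stacks at $f$.
\end{proof}

For each of the three problems, it remains to choose $A$ and $j$ so that a run witnessing a positive answer can have only honest checks.

\subsection{State-reachability with a negative entry}

\begin{proposition}\label{prop:neg}
If some matrix of $\cC$ has a negative entry, then state-reachability for $\cC$ is undecidable.
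\end{proposition}

\begin{proof}
Choose $A\in\cC$ and $i,j$ with $A(i,j)<0$. The first dishonest check of a run would apply $A$ to $\lambda e_j$ for some $\lambda>0$, and would produce the negative value $\lambda A(i,j)$. So all checks are honest, and the state $f$ is reachable if and only if $\cK$ accepts.
\end{proof}

\subsection{Coverability with a shrinking matrix}

\begin{proposition}\label{prop:shrink}
If $\cC$ contains a shrinking matrix, then coverability for $\cC$ is undecidable.
\end{proposition}

\begin{proof}
Take a non-negative $A_0\in\cC$ and a set $S$ with $|A_0[S]|<|S|$. Choose $U\subsetneq S$ with $|U|=|A_0[S]|$, and let $P$ be a swap of $U$ and $A_0[S]$. Then $(PA_0)[S]=U\subseteq S$. So the matrix
\[
A=(PA_0)^2=(PA_0P)A_0\in\cC
\]
satisfies $A[S]\subseteq U$. Choose $j\in S\setminus U$.

In $\cV_{A,j}$, the auxiliary counters with index outside $S$ always stay zero. Indeed, while this holds, a check applies $A$ to a vector supported in $S$, so the result is supported in $U$. As $j\notin U$, this also shows that a check sets the checked counter to zero.

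Hence the sum of the working counters never increases, and a dishonest check decreases it. A run from $q_0(u_0)$ that covers $f(u_0)$ therefore has only honest checks. Such a run exists if and only if $\cK$ accepts.
\end{proof}

\subsection{Reachability with any other non-permutation matrix}

\begin{proposition}\label{prop:grow}
If $\cC$ contains a non-negative matrix $A$ that is neither shrinking nor a permutation matrix, then reachability for $\cC$ is undecidable.
\end{proposition}

\begin{proof}
By Hall's theorem, $A\ge P$ for a permutation matrix $P$, and $A\ne P$. So every column of $A$ has sum at least $1$, and some column $j$ has sum at least $2$. Thus $|Au|\ge|u|+u(j)$ for all $u\ge0$.

In $\cV_{A,j}$, the sum of all counters, auxiliary ones included, therefore never decreases, and a dishonest check increases it. So a run from $q_0(u_0)$ to $f(u_0)$ has only honest checks. Such a run exists if and only if $\cK$ accepts.
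\end{proof}

With the reductions between the problems, these three propositions prove all the undecidability claims of Theorem~\ref{thm:dec}.

\section{Decidability results and upper bounds}\label{sec:upper}

\subsection{State-reachability for non-negative matrices}

The following is a version of the support abstraction of~\cite{Bal} that keeps only the largest possible support.

\begin{proposition}\label{prop:state}
State-reachability is in \PSPACE\ for machines with non-negative matrices, and in \NP\ for machines with expanding matrices.
\end{proposition}

\begin{proof}
For a vector $b$, let $b^+$ and $b^-$ be the sets of indices where it is positive and negative, respectively. Form a graph on the pairs $(p,S)$ with $p\in Q$ and $S\subseteq[d]$. Each transition $(p,A,b,q)$ gives an edge
\[
(p,S)\longrightarrow(q,\ A[S]\cup b^+)\qquad\text{whenever } b^-\subseteq A[S].
\]

Suppose that this edge exists and $\supp u=S$. For small enough $\alpha$, the vector $Au+\alpha b$ is non-negative and has support exactly $A[S]\cup b^+$. Conversely, suppose that $\supp u\subseteq S$ and $Au+\alpha b\ge0$. Then $b^-\subseteq A[S]$, so the edge exists, and $\supp(Au+\alpha b)\subseteq A[S]\cup b^+$.

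By induction, $p(u)$ can reach a state $q$ if and only if the graph has a path from $(p,\supp u)$ to some $(q,S)$. Such a path can be guessed vertex by vertex in polynomial space, so Savitch's theorem gives the first claim.

If all matrices are expanding, each edge either keeps the set $S$ or increases its size. A shortest path then has at most $|Q|(d+1)$ vertices, which gives the second claim.
\end{proof}

\subsection{Coverability for self-loop matrices}

\begin{proposition}\label{prop:loop}
Coverability is in \NP\ for machines all of whose matrices satisfy $A\ge I$.
\end{proposition}

\begin{proof}
Given such a machine $\cM$ of dimension $d$, we build in polynomial time a continuous VASS $\cM'$ with $2d$ counters $(x,y)$. Each transition $(p,A,b,q)$ is replaced by a path from $p$ to $q$ that first passes through a copy of $G(I,A)$ and then adds $(b,0)$. By Theorem~\ref{thm:BH}, it suffices to show that $p_0(u)$ covers $p_1(v)$ in $\cM$ if and only if $p_0(u,0)$ covers $p_1(v,0)$ in $\cM'$.

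A complete execution of $G(I,A)$ turns $(x,0)$ into $(Ax,0)$. So $\cM'$ can reproduce every run of $\cM$.

For the converse, we show by induction that if $\cM'$ reaches $p(x,y)$, with $p$ a state of $\cM$, then $\cM$ reaches some $p(w)$ with $x+y\le w$. Suppose that $\cM'$ next follows the path for $(p,A,b,q)$, adding $(b,0)$ with fraction $\alpha$ and ending with counters $(x',y')$. In~\eqref{eq:gadget} we have $B=I$, so $c'\le y+c\le y+x\le w$. Since $A-I\ge0$,
\[
0\ \le\ x'+y'\ =\ x+y+(A-I)c'+\alpha b\ \le\ w+(A-I)w+\alpha b\ =\ Aw+\alpha b .
\]
So $\cM$ can step from $p(w)$ to $q(Aw+\alpha b)$, and the invariant is preserved.
\end{proof}

\subsection{Removing permutations}

\begin{proposition}\label{prop:perm}
Reachability is in \NEXP\ for machines with permutation matrices. Coverability is in \NEXP\ for machines whose matrices are non-negative and not shrinking.
\end{proposition}

\begin{proof}
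In both cases, each matrix $A$ of the given machine $\cM$ satisfies $A\ge P$ for some permutation matrix $P$, which we find by exhaustive search. Write $A=PB$. Then $B\ge I$, and $B=I$ in the first case.

As in~\cite{BR}, we keep the accumulated permutation in the control state. The new machine $\cM'$ has states $(p,R)$, where $R$ ranges over the $d\times d$ permutation matrices. Its configuration $(p,R)(w)$ stands for $p(Rw)$. Each transition $(p,PB,b,q)$ of $\cM$ gives the transitions
\[
\bigl((p,R),\ \ R^{-1}BR,\ \ (PR)^{-1}b,\ \ (q,PR)\bigr).
\]
We have
\[
PR\,\bigl(R^{-1}BRw+\alpha(PR)^{-1}b\bigr)=PB(Rw)+\alpha b,
\]
and permutations preserve non-negativity, so the steps of the two machines correspond. Hence $p(u)$ reaches (covers) $q(v)$ in $\cM$ if and only if, for some $R$, the configuration $(p,I)(u)$ reaches (covers) $(q,R)(R^{-1}v)$ in $\cM'$.

The machine $\cM'$ has exponential size. Its matrices $R^{-1}BR$ equal $I$ in the first case and are at least $I$ in the second. We guess $R$ and apply Theorem~\ref{thm:BH} or Proposition~\ref{prop:loop}, respectively.
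\end{proof}

This completes the proofs of Theorem~\ref{thm:dec} and Theorem~\ref{thm:cplx}(a).

\section{Complexity lower bounds}\label{sec:lower}

State-reachability is \NP-hard already for continuous VASS. Given a CNF formula, take one counter per literal, initially zero. The machine first increments, for each variable, one of its two literals. It then decrements, for each clause, one of the literals of that clause. The fractions may be small, so it can finish if and only if the formula is satisfiable. Hence all three problems are \NP-hard for every class.

For the rest of this section, let $\cC$ be a non-negative class with a matrix that is not expanding.

\subsection{State-reachability}

A \emph{continuous VASS with bits} also has Boolean variables, with given initial values. Besides its usual transitions, it has transitions labelled $(i:a\to a')$. Such a transition requires bit $i$ to have value $a$, and sets it to $a'$. The target does not constrain the bits.

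\begin{lemma}\label{lem:bits}
State-reachability and coverability for continuous VASS with bits reduce in polynomial time to the respective problems for $\cC$.
\end{lemma}

\begin{proof}
There are $A\in\cC$ and $S_0$ with $A[S_0]\ne S_0$ and $|A[S_0]|\le|S_0|$. Extend $A$ by $|S_0|-|A[S_0]|$ new indices, and let $S_1$ consist of $A[S_0]$ and the new indices. Then $S_0\ne S_1$, $|S_0|=|S_1|$ and $A[S_0]\subseteq S_1$.

Choose $j_0\in S_0\setminus S_1$ and $j_1\in S_1\setminus S_0$, and let $P$ be a swap of $S_0$ and $S_1$. The matrices
\[
A_{00}=A_{11}=I,\qquad A_{01}=A,\qquad A_{10}=PAP
\]
belong to $\cC$ and satisfy $A_{aa'}[S_a]\subseteq S_{a'}$.

Give each bit its own block of counters, one for each index of $A$. The block \emph{holds} $a$ if its support contains $j_a$ and is contained in $S_a$. A bit with initial value $a$ starts as $e_{j_a}$. Replace $(i:a\to a')$ by two consecutive transitions on block $i$. The first adds $-e_{j_a}$. The second applies $A_{aa'}$ and adds $e_{j_{a'}}$.

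If the block holds $1-a$, then counter $j_a$ is zero and the first transition is blocked. If it holds $a$, then the first transition can be fired with a small fraction. Whatever fractions are used, the support is then inside $S_a$ after the first transition, and the block holds $a'$ after the second. No other counter is affected. Finally, we set the target vector to zero on the blocks.
\end{proof}

\begin{proposition}
State-reachability for $\cC$ is \PSPACE-hard.
\end{proposition}

\begin{proof}
Acceptance by a linear bounded automaton is \PSPACE-hard~\cite{HU}. Store its tape in bits, store its state and head position in the control state, and apply Lemma~\ref{lem:bits}.
\end{proof}

\subsection{Coverability and reachability}

\begin{proposition}
Coverability and reachability for $\cC$ are \NEXP-hard.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bits}, it suffices to reduce acceptance of a two-stack machine $\cK$ within $2^n$ steps to coverability for continuous VASS with bits. Take the continuous VASS $\cV$ of Lemma~\ref{lem:sim} and make two additions.

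First, add a clock of $n+1$ bits that initially holds the binary number $2^n$. Decrement it before each gadget, by turning low-order $0$s into $1$s until a $1$ is turned into a $0$. This takes $O(n)$ states per gadget and blocks at zero. So a run executes at most $2^n$ gadgets.

Second, add a counter $z$, initially zero, and let every second-phase loop add $3$ to it. An execution~\eqref{eq:gadget} then adds $|c'|$ to $z$. The working counters always sum to $2$, so
\[
|c'|\ \le\ |y+c|\ =\ 2-|x-Bc|\ \le\ 2 .
\]
Thus $|c'|=2$ if and only if $c'=y+c$ and $x-Bc=0$, that is, if and only if the execution is complete.

A run therefore reaches $f$ with $z\ge2^{n+1}$ if and only if it reaches $f$ after exactly $2^n$ gadget executions, all of them complete. By Lemma~\ref{lem:sim} and the $\mathrm{skip}$ loop at $f$, such a run exists if and only if $\cK$ accepts within $2^n$ steps.
\end{proof}

This proves Theorem~\ref{thm:cplx}(b). The lower bounds hold for unary encoding too, since the only large number is the target $2^{n+1}$. To remove it, put $z_0=z$ and add counters $z_1,\dots,z_n$. For each $i\in[n]$, add a loop at $f$ that subtracts $2$ from $z_{i-1}$ and adds $1$ to $z_i$. Then ask for $z_n\ge2$.

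\section{Conclusion}\label{sec:concl}

We have derived the classification of affine continuous VASS from one gadget, Hall's theorem and the \NP\ bound for continuous VASS. Decidability is now settled for all three problems and all classes.

One entry of Table~\ref{tab} is not tight, and it lies within the family left open in~\cite{Bal}. If all matrices of a class are expanding but some have a zero on the diagonal, we know only that coverability is \NP-hard and in \NEXP. An example is the class generated by the $3\times3$ matrix with zeros on the diagonal and ones elsewhere.

\end{document}
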